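\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{dfn}[equation]{Definition}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

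\title[Motivic decomposition for groups of outer type]
{A short proof of the motivic decomposition theorem for groups of outer type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Geldhauser and Zhykhovich proved that the normed Chow motive of the variety of Borel subgroups of a semisimple group of outer type is a sum of Tate twists of one indecomposable motive, and they expressed the Poincar\'e polynomial of this motive through the $J$-invariant. We give a short proof of their theorem, including the values of the parameters. The decomposition comes from a lowest weight argument for the algebra of correspondences, and the parameters are read off from the cohomology of split flag varieties.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the motive of the variety $E/B$, where $E$ is a torsor under a quasi-split semisimple group $G$ over a field $F$ and $B$ is a Borel subgroup of $G$.

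For split $G$ this motive was determined by Petrov, Semenov and Zainoulline \cite{PSZ08}, after work of Vishik on quadratic forms \cite{Vi05}. With coefficients in $\ff_p$ it has, up to Tate twists, a single indecomposable summand $R_p(E)$, whose Poincar\'e polynomial is
\begin{equation}\label{main}
\prod_{i=1}^r\frac{t^{d_ip^{j_i}}-1}{t^{d_i}-1}.
\end{equation}
The $d_i$ are the degrees of the generators of $\CH^*(G)\otimes\ff_p$, listed by Kac \cite{Kac85}, and $(j_1,\ldots,j_r)$ is the $J$-invariant of $E$. Petrov and Semenov \cite{PS21} later gave a proof based on Hopf algebras. Neshitov, Petrov, Semenov and Zainoulline \cite{NPSZ} described the rational correspondences on $E/B$ in terms of rational cycles and push-pull operators.

Geldhauser and Zhykhovich \cite{GZ} extended the theorem to quasi-split groups whose splitting field $K$ has $p$-primary degree over $F$. They use normed Chow groups, that is, Chow groups modulo norms, which had appeared in work of Karpenko \cite{Ka12b} and Fino \cite{Fi19}. The numbers $d_i$ are now the degrees of the generators of the cokernel $C$ of the normed characteristic map.

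Most of the proof in \cite{GZ} is the computation of $C$. For classical groups it uses Karpenko's theorems on generic orthogonal and unitary Grassmannians \cite{Ka12a,Ka12b}, the rings computed by Fino \cite{Fi19} and Vishik \cite{Vi07}, rational cycles on products with Severi--Brauer varieties, and index reduction formulae. For exceptional groups it uses a direct computation or, alternatively, the triviality of the kernel of the Rost invariant. The theorem is then obtained by repeating the argument of \cite{PSZ08}. Ananyevskiy and Geldhauser \cite{AG} subsequently identified $C$, for adjoint $G$, with the normed Chow ring of $G$ and showed that it is a Hopf algebra. They take its value from \cite{GZ}.

We simplify both parts of the proof. Let $S$ be the ring of rational cycles on $E/B$. In Section~\ref{secmot} we observe that in any finite-dimensional graded module over the algebra of rational correspondences a vector of lowest degree generates a copy of $S$. It follows that the algebra of all correspondences is, modulo a nilpotent ideal, the matrix algebra $\End_{\ff_p}(S)$. The matrix units give the decomposition. Upper motives, the Krull--Schmidt theorem and Rost nilpotence are not needed as inputs. The link with the $J$-invariant (Section~\ref{secJ}) combines the coaction of \cite{PS21} with the leading monomials of \cite{PSZ08}.

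In Sections~\ref{secnum} and \ref{secpar} we compute $C$. The normed Chow ring of $G/B$ consists of the invariants of the split Chow ring modulo traces. For the types ${}^2\A_n$, ${}^2\D_n$ and ${}^2\E_6$ we show that the cohomology ring of a flag variety of $\GL_m$ splits off from it as a tensor factor. Each case is then a short calculation by hand, in which no algebras with involution or cohomological invariants occur. The outcome is Theorem~\ref{thm}, the main theorem of \cite{GZ} in its full generality. The inequalities between the $j_i$ and the formulae for individual $j_i$ in \cite{GZ} are separate results, which we do not discuss.

Besides basic intersection theory and the structure theory of reductive groups, we use Borel's theorem on Hopf algebras, the length generating functions of twisted Weyl groups, and classical facts on the cohomology of \emph{split} flag varieties. These results are stated where they are needed. We use no result of \cite{GZ}, \cite{AG}, \cite{PSZ08} or \cite{PS21}.

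\section{Preliminaries on normed Chow rings and motives}

We fix a Galois extension $K/F$ whose group $\Gamma$ is a non-trivial finite $p$-group, and write $\Ch=\CH\otimes\ff_p$. For a graded vector space $V$ we put $P(V,t)=\sum\dim V^i\,t^i$ and denote by $V^+$ the part of positive degree.

The \emph{normed Chow group} $\CH_K(Y)$ of a scheme $Y$ of finite type over $F$ is the quotient of $\CH(Y)$ by the images of the norm maps $\CH(Y_L)\to\CH(Y)$, where $F\subsetneq L\subset K$. It is an $\ff_p$-vector space, and a graded ring if $Y$ is smooth. Pullbacks, push-forwards and Chern classes commute with norms, so they pass to $\CH_K$, together with homotopy invariance and the right exact localization sequence. If $F'/F$ is a field extension such that $K\otimes_FF'$ is a field, we have a restriction map $\CH_K(Y)\to\CH_K(Y_{F'})$, the target being formed with respect to $K\otimes_FF'$.

Call $Y$ \emph{negligible} if it has no point $y$ such that $K\otimes_FF(y)$ is a field. In this case $\CH_K(Y)=0$ (cf.\ \cite{AG}). Indeed, each $F(y)$ contains a copy of some $L$ as above. So $y$ lifts to a point of $Y_L$ with the same residue field, and the class of its closure is a norm.

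Normed motives are constructed from $\CH_K$ as Chow motives are from $\CH$. For a smooth projective geometrically integral variety $X$ with normed motive $M_K(X)$ put
\[
\cD(X)=\bigoplus_{d\in\zz}\cD^d(X),\qquad \cD^d(X)=\CH_K^{\dim X+d}(X\times X).
\]
Thus $\cD^d(X)$ consists of the morphisms $M_K(X)(i)\to M_K(X)(i+d)$. With the product $\phi\psi=\psi\circ\phi$ the graded ring $\cD(X)$ acts on $\CH_K(X)$ on the left by $\phi(a)=\pr_{1*}(\phi\cdot\pr_2^*a)$. We embed $\CH_K(X)$ in $\cD(X)$ by push-forward along the diagonal. Then $a\in\CH_K(X)$ acts as multiplication by $a$, and $a\phi=\pr_1^*(a)\cdot\phi$.

\section{Normed Chow rings of quasi-split groups}\label{secqs}

The facts in this section are known (see \cite[\S5]{GZ} and \cite{AG}). We include their short proofs.

Let $G$ be an adjoint quasi-split semisimple group over $F$ which is split by $K$, and let $B=TU$ be a Borel subgroup with maximal torus $T$ and unipotent radical $U$. The group $\Gamma$ acts on the simple roots and on the Weyl group $W$. The group $U$ and the cells $BwB/B$ with $w\in W^\Gamma$ are affine spaces over $F$ (see \cite[\S21]{Bor}). Let $X_w$ be the closure of $BwB/B$.

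The simple roots form a basis of the character group of $T$. Hence $T=\prod_OR_{L_O/F}(\mathbb G_m)$, where $O$ runs over the $\Gamma$-orbits of simple roots and $L_O\subset K$. In particular, $B$-torsors are Zariski locally trivial. Let $V_O$ be the $F$-vector space $L_O$, on which $B$ acts through the corresponding factor of $T$. For a $B$-torsor $\cE\to Y$ let $x_O\in\CH_K(Y)$ be the top Chern class of the vector bundle $\cE\times^BV_O$.

\begin{lem}\label{torsor}
Let $\cE\to Y$ be a $B$-torsor over a smooth variety.

a) The classes $[\cE\times^BX_w]$, $w\in W^\Gamma$, generate the $\CH_K(Y)$-module $\CH_K(\cE\times^B(G/B))$.

b) The pullback identifies $\CH_K(\cE)$ with the quotient of $\CH_K(Y)$ by the ideal $(x_O)$ generated by all $x_O$.
\end{lem}
\begin{proof}
a) Filter $\cE\times^B(G/B)$ by the dimension of the Bruhat cells. Each layer is a disjoint union of pieces indexed by $\Gamma$-orbits in $W$. The piece of a non-trivial orbit is negligible, because none of its connected components over $K$ is $\Gamma$-stable. The piece of $w\in W^\Gamma$ is fibred over $Y$ in affine spaces, so its Chow group is pulled back from $Y$. Now apply localization.

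b) The variety $\cE$ is fibred in affine spaces over $\cE\times^BT$, so both have the same normed Chow ring \cite[Theorem~52.13]{EKM}. Further, $\cE\times^BT$ is open in $\cE\times^B\prod_O(V_O\setminus0)$. The complement is negligible: if $K\otimes_FF'$ is a field, then every non-zero element of $L_O\otimes_FF'$ is invertible. Finally, by localization, passing from a base to the complement of the zero section of a vector bundle factors out the top Chern class.
\end{proof}

We use the following notation throughout:
\[
H=\Ch^*(G_K/B_K),\qquad A=\CH_K^*(G/B),\qquad C=A/(x_O)=\CH^*_K(G).
\]
We denote a weight and the first Chern class of its line bundle by the same letter. The Schubert classes $Z_w=[X_{w_0w}]$, where $w_0$ is the longest element, form a basis of $H$ permuted by $\Gamma$. The degree of $Z_w$ is the length $\ell(w)$, and
\begin{equation}\label{dual}
\deg(Z_v\cdot[X_w])=\delta_{vw}.
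\end{equation}
By a \emph{trace} we mean a sum of elements $\sum_{\gamma\in\Gamma/\Gamma'}\gamma h$ with $\Gamma'\subsetneq\Gamma$ and $h\in H^{\Gamma'}$. The traces form an ideal of $H^\Gamma$. The quotient is the Brauer quotient of modular representation theory \cite{Br85}.

\begin{lem}\label{fixed}
The ring $A$ is the quotient of $H^\Gamma$ by the traces. If $\Gamma$ permutes a basis of $H$, then the fixed basis elements give a basis of $A$, and the map $H^\Gamma\to A$ forgets the other coordinates.
\end{lem}
\begin{proof}
The orbit sums of a permuted basis form a basis of $H^\Gamma$. Since $\Gamma$ is a $p$-group, the sums over the non-trivial orbits span the traces. This proves the second claim for the quotient of $H^\Gamma$ by the traces. Restriction to $K$ turns norms into traces, so it maps $A$ to this quotient. The classes $Z_w$, $w\in W^\Gamma$, span $A$ by Lemma~\ref{torsor}a and are mapped to a basis.
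\end{proof}

In particular, $A$ and $C$ depend only on $p$ and on the image of $\Gamma$ in the automorphism group of the Dynkin diagram. They do not change under extensions $F'/F$ for which $K\otimes_FF'$ is a field.

Let $S_0\subset A$ be the subring generated by the classes $x_O=\prod_{\alpha\in O}\alpha$. It is the image of the characteristic map $\CH_K(\mathrm BB)\to A$. Indeed, a class on $\mathrm BB$ becomes over $K$ an invariant polynomial in the simple roots, and modulo traces only its invariant monomials remain. Thus $C$ is the ring called $C^*$ in \cite{GZ}.

\begin{cor}\label{kun}
For every smooth variety $Y$ we have $\CH_K(Y\times G)=\CH_K(Y)\otimes C$.
\end{cor}
\begin{proof}
The map $\CH_K(Y)\otimes A\to\CH_K(Y\times G/B)$ is surjective by Lemma~\ref{torsor}a. It is injective by \eqref{dual}, since multiplying by $[X_w]$ and pushing forward to $Y$ recovers the coefficient of $Z_w$. Now apply Lemma~\ref{torsor}b to $Y\times G\to Y\times G/B$.
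\end{proof}

So the group law makes $C$ a Hopf algebra, with a coproduct $\Delta$. By Borel's theorem \cite[Proposition~7.8 and Theorem~7.11]{MM65}, a finite-dimensional commutative connected graded Hopf algebra over $\ff_p$ is, as an algebra, a tensor product of algebras $\ff_p[e]/(e^{p^k})$ with $e$ homogeneous. Therefore
\begin{equation}\label{pres}
C=\ff_p[e_1,\ldots,e_r]/(e_1^{p^{k_1}},\ldots,e_r^{p^{k_r}}),\qquad \deg e_i=d_i,\quad d_1\le\ldots\le d_r.
\end{equation}

\section{$J$-invariant and rational cycles}\label{secJ}

Let $E$ be a $G$-torsor over $F$ and let $X=E/B$. The field $K$ remains a field over $F(X)$, and $E$ has a point over $F(X)$, since $E\to X$ is Zariski locally trivial. Such a point identifies $E_{F(X)}$ with $G_{F(X)}$ and gives restriction maps
\[
\CH_K(X)\to A,\qquad \CH_K(E)\to C.
\]
We denote their images by $S$ and $\overline S$. The ring $S$ of \emph{rational cycles} contains $S_0$, and by Lemma~\ref{torsor}b its image in $C$ is $\overline S$. As in \cite[\S4]{PS21}, the action $E\times G\to E$ induces a map $\CH_K(E)\to\CH_K(E)\otimes C$ which becomes $\Delta$ over $F(X)$. Hence
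\begin{equation}\label{coideal}
\Delta(\overline S)\subset\overline S\otimes C.
\end{equation}

Fix any presentation \eqref{pres}. For a tuple $M=(m_1,\ldots,m_r)$ of non-negative integers write $e^M=\prod e_i^{m_i}$. Compare tuples first by $\sum d_im_i$ and then by the last coordinate in which they differ. This total order is compatible with addition. The monomials with all $m_i<p^{k_i}$ form a basis of $C$, so every non-zero element has a leading monomial.

\begin{dfn}[\cite{PSZ08}, \cite{GZ}]
The \emph{$J$-invariant} of $E$ is the tuple $(j_1,\ldots,j_r)$, where $j_i$ is the least $j<k_i$ such that $e_i^{p^j}$ is the leading monomial of an element of $\overline S$, and $j_i=k_i$ if there is no such $j$.
\end{dfn}

\begin{prop}\label{lead}
The polynomial $P(A/S^+A,t)$ is given by formula \eqref{main}.
\end{prop}
\begin{proof}
We claim that a basis monomial $e^M$ is the leading monomial of an element of $\overline S$ if and only if $p^{j_i}\mid m_i$ for all $i$. The condition is sufficient because $\overline S$ is a ring.

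Conversely, let $a=e^M+(\text{smaller terms})$ lie in $\overline S$. The element $\Delta(e_i)-e_i\otimes1-1\otimes e_i$ involves only generators of degree less than $d_i$, hence of index less than $i$. Therefore
\[
\Delta(a)=\sum_{N+N'=M}\binom MN e^N\otimes e^{N'}+\sum_{N+N'<M}c_{N,N'}\,e^N\otimes e^{N'},
\]
where $\binom MN=\prod\binom{m_i}{n_i}$ and $c_{N,N'}\in\ff_p$. Collect the terms whose second factor is $e^{M-N}$. By \eqref{coideal} we obtain an element $\binom MNe^N+(\text{smaller terms})$ of $\overline S$. If $m_i\neq0$ and $p^v$ is the highest power of $p$ dividing $m_i$, then $\binom{m_i}{p^v}$ is prime to $p$. Taking $e^N=e_i^{p^v}$ we get $j_i\le v$, which proves the claim.

Choose a homogeneous basis of $\overline S$ with distinct leading monomials, and multiply it by the monomials $e^N$ with all $n_i<p^{j_i}$. By the claim each basis monomial of $C$ is the leading monomial of exactly one product. So these $e^N$ form a basis of $C$ over $\overline S$, and hence a basis of $C/\overline S{}^+C=A/S^+A$ over $\ff_p$.
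\end{proof}

\section{Motives of varieties of Borel subgroups}\label{secmot}

We keep the notation of Section~\ref{secJ} and put $\cD=\cD(X)$. Through restriction to $F(X)$ the ring $\cD$ acts on $A$, and $S$ is a submodule. Let $\overline\cD$ be the image of $\cD$ in $\End_{\ff_p}(A)$.

The map $(e,gB)\mapsto(eB,egB)$ identifies $E\times^B(G/B)$ with $X\times X$. For $w\in W^\Gamma$ let $\partial_w\in\cD^{-\ell(w)}$ be the class of $E\times^BX_w$. In particular, $\partial_1$ is the identity. In the split case these are the Demazure operators, cf.\ \cite{NPSZ}. We have
\begin{equation}\label{tri}
\cD=\sum_{w\in W^\Gamma}\CH_K(X)\,\partial_w,\qquad\qquad
\partial_w(Z_v)=\delta_{vw}\quad\text{if }\ell(v)\le\ell(w).
\end{equation}
The first formula is Lemma~\ref{torsor}a. In the second, $\partial_w(Z_v)$ has degree $\ell(v)-\ell(w)\le0$. If this degree is zero, restriction to the base point of $G/B$ reduces the formula to \eqref{dual}.

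\begin{lem}\label{lowest}
Every finite-dimensional graded $\overline\cD$-module $V$ has a filtration by graded submodules whose quotients are shifts of $S$. In particular, $A$ is a free graded $S$-module.
\end{lem}
\begin{proof}
Let $v\in V$ be a non-zero homogeneous vector of lowest degree. Both $v$ and $1\in S$ are killed by all $\partial_w$ with $w\ne1$. So for any $\phi=\sum s_w\partial_w\in\overline\cD$, where $s_w\in S$, we have $\phi v=s_1v=\phi(1)v$. Applied to the product $\phi s$ with $s\in S$, this gives $\phi(sv)=\phi(s)v$. Thus the map $S\to V$, $s\mapsto sv$, is $\overline\cD$-linear.

By \eqref{tri} each non-zero homogeneous element of $S$ is sent to a non-zero constant by some $\partial_w$. The kernel of our map does not contain $1$, so it is zero. We conclude by induction applied to $V/Sv$.
\end{proof}

\begin{prop}\label{matrix}
The homomorphism of graded rings $\cD\to\End_{\ff_p}(S)$ is surjective, and its kernel is nilpotent.
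\end{prop}
\begin{proof}
Let $(b_i)$ be a homogeneous basis of $S$. By \eqref{tri} there are linear combinations $\eta_i$ of the $\partial_w$ with $\ell(w)=\deg b_i$ such that $\eta_i(b_j)=\delta_{ij}$ whenever $\deg b_j\le\deg b_i$. Let $s_i\in S$ be not all zero, and choose $b_j$ of least degree with $s_j\ne0$. Then $\sum s_i\eta_i$ sends $b_j$ to $s_j\neq 0$. Hence the $(\dim S)^2$ operators $b_k\eta_i$ are linearly independent on $S$, which proves surjectivity.

By Lemma~\ref{lowest} some power of the kernel annihilates $A$. It remains to show that the annihilator $\cN\subset\cD$ of $A$ is nilpotent. Let $I\subset\CH_K^+(X)$ be the kernel of $\CH_K(X)\to A$. If $\sum a_w\partial_w\in\cN$, then evaluation on the classes $Z_v$ in order of increasing length shows that all $a_w$ lie in $I$. So $\cN=I\cD$. Since $\cN$ is a two-sided ideal, $\cN^k=I\cN^{k-1}=I^k\cD$, and this vanishes for $k>\dim X$.
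\end{proof}

The \emph{normed Poincar\'e polynomial} of the summand $(X,\eps)$ of $M_K(X)$ given by a projector $\eps\in\cD^0$ is $P(\eps A,t)$.

\begin{cor}\label{decomp}
There is an indecomposable summand $R_p(E)$ of $M_K(X)$ such that for every projector $\eps\in\cD^0$
\[
(X,\eps)\simeq\bigoplus_bR_p(E)(\deg b),
\]
where $b$ runs over a homogeneous basis of $\eps S$. The normed Poincar\'e polynomial of $R_p(E)$ is $P(A/S^+A,t)$.
\end{cor}
\begin{proof}
The graded homomorphism $\eps\cD\eps\to\End_{\ff_p}(\eps S)$ is surjective with nilpotent kernel. Lifting idempotents in degree zero, we write $\eps$ as a sum of orthogonal projectors $\eps_b$ with $\eps_bS=\ff_pb$. In particular, there is a projector $\pi$ with $\pi S=\ff_p\cdot 1$. Put $R_p(E)=(X,\pi)$. Its endomorphism ring is $\ff_p$ modulo a nilpotent ideal, so it is indecomposable.

Let $d=\deg b$. Lift mutually inverse maps between the lines $\pi S$ and $\eps_bS$ to $\phi\in\eps_b\cD^d\pi$ and $\psi\in\pi\cD^{-d}\eps_b$. Then $\phi\psi-\eps_b$ and $\psi\phi-\pi$ are nilpotent. So $\phi\psi$ and $\psi\phi$ are automorphisms, and $\phi$ is an isomorphism $(X,\eps_b)\to R_p(E)(d)$.

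The case $\eps=1$ shows that the normed Poincar\'e polynomial of $R_p(E)$ is $P(A,t)/P(S,t)$. This equals $P(A/S^+A,t)$, because $A$ is free over $S$.
\end{proof}

The next corollary is needed only for the exceptional types. For split groups it is due to Kac \cite{Kac85}. The use of a generic torsor follows \cite{KM06} and \cite[\S7]{GZ}.

\begin{cor}\label{free}
The ring $A$ is a free graded $S_0$-module. Hence $P(A,t)=P(S_0,t)P(C,t)$.
\end{cor}
\begin{proof}
Embed $G$ in $\GL_N$ and let $E$ be the generic fibre of $\GL_N\to\GL_N/G$. It is a torsor over $F(\GL_N/G)$, over which $K$ remains a field. The ring $\CH(E)$ is a quotient of $\CH(\GL_N)=\zz$. By Lemma~\ref{torsor}b the $x_O$ generate the ring $\CH_K(E/B)$. So $S=S_0$ for this torsor, and Lemma~\ref{lowest} applies.
\end{proof}

\section{Numerology of quasi-split groups}\label{secnum}

In this section $G$ is absolutely simple and not split. By Lemma~\ref{fixed} we may replace $\Gamma$ by its image $\langle\sigma\rangle$ in the automorphism group of the Dynkin diagram. This image has order $p$. The polynomial $P(A,t)=\sum_{w\in W^\sigma}t^{\ell(w)}$ is known from the orders of the finite twisted groups \cite[\S\S14.2--14.3]{Car}:
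\begin{equation}\label{carter}
\begin{aligned}
{}^2\A_{N-1}\colon\quad&\prod_{i=2}^N\frac{1-(-1)^it^i}{1-(-1)^it},\\
{}^2\D_n\colon\quad&\frac{1+t^n}{1+t}\prod_{i=1}^{n-1}\frac{1-t^{2i}}{1-t},\\
{}^2\E_6\colon\quad&\frac{(1-t^2)(1-t^6)(1-t^8)(1-t^{12})(1+t^5)(1+t^9)}{(1-t)^4(1+t)^2},\\
{}^3\D_4\colon\quad&(1+t)(1+t^3)(1+t^4+t^8).
\end{aligned}
\end{equation}

For the rest of the section let $p=2$. Let $\Sigma$ be the multiset of the numbers $2^ld_i$ with $1\le i\le r$ and $0\le l<k_i$. By \eqref{pres},
\begin{equation}\label{sigma}
P(C,t)=\prod_{s\in\Sigma}(1+t^s).
\end{equation}
Every series in $1+t\zz[[t]]$ can be written uniquely as $\prod_{s\ge1}(1+t^s)^{n_s}$ with $n_s\in\zz$, as one sees by determining the $n_s$ successively. So $P(C,t)$ determines $\Sigma$. If all members of $\Sigma$ are odd, then $C$ has one generator of square zero for each of them.

Let $\Fl_m$ be the variety of complete flags in an $m$-dimensional space. Its Chow ring modulo $2$ is the quotient $\Lambda_m$ of $\ff_2[y_1,\ldots,y_m]$ by the elementary symmetric polynomials. The monomials $y^a=\prod y_i^{a_i}$ with $a_i\le m-i$ form a basis. Let $v_2$ be the $2$-adic valuation. The least $i>0$ with $\binom mi$ odd is $2^{v_2(m)}$, so
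\begin{equation}\label{diag}
\Lambda_m/(y_1+y_2,\ldots,y_{m-1}+y_m)=\ff_2[y]/(y^{2^{v_2(m)}}).
\end{equation}

For a parabolic subgroup $Q\supset B$ defined over $F$ put $H_Q=\Ch^*(G_K/Q_K)$. This is a subring of $H$ spanned by Schubert classes. Let $A_Q$ be the image of $H_Q^\sigma$ in $A$.

\begin{lem}\label{split}
Let $u_1,\ldots,u_m\in H^1$, and suppose that we are in one of the following cases.

a) $Q_K/B_K\simeq\Fl_m$, and the $u_i$ are $\sigma$-invariant and restrict to the standard generators of $\Ch(\Fl_m)$. Put $y_i=u_i$.

b) $Q_K/B_K\simeq\Fl_m\times\Fl_m$, and the $u_i$ and the $\sigma u_i$ restrict, in some order, to the standard generators for the first and the second factor respectively. Put $y_i=u_i\cdot\sigma u_i$.

If $\prod(1+y_i)=1$ in $A$, then $A\simeq\Lambda_m\otimes A_Q$ as graded rings, where the generators of $\Lambda_m$ have degree $1$ in case~a) and degree $2$ in case~b).
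\end{lem}
\begin{proof}
The relation gives a ring homomorphism $\Lambda_m\otimes A_Q\to A$. By the Leray--Hirsch theorem, homogeneous classes which restrict to a basis of $\Ch(Q_K/B_K)$ form a basis of $H$ over $H_Q$. So $H$ has the basis $u^aZ$ in case~a) and $u^a\sigma(u^{b})Z$ in case~b), where $a_i,b_i\le m-i$ and $Z$ runs over the Schubert classes in $H_Q$. This basis is permuted by $\sigma$. Its fixed elements are the $y^aZ$ with $\sigma Z=Z$. By Lemma~\ref{fixed} our homomorphism carries a basis to a basis.
\end{proof}

\section{Parameters of the $J$-invariant for groups of outer type}\label{secpar}

We now compute $C$, starting with the groups of Section~\ref{secnum}. Simple roots $\alpha_i$ and fundamental weights $\omega_i$ are numbered as in Bourbaki. The ring $H$ with its Schubert basis does not depend on the field, so we may identify it with the cohomology modulo $p$ of the complex flag variety.

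\medskip
{\bf Exceptional types.}

For ${}^3\D_4$ the ring $S_0$ is generated by two elements of degrees $1$ and $3$. Their squares vanish, because $A^2=A^6=0$ by \eqref{carter}. So $\dim S_0\le4$. By Corollary~\ref{free} we have $\dim S_0\cdot\dim C=12$, and $\dim C$ is a power of $3$. Hence $P(S_0,t)=(1+t)(1+t^3)$ and $P(C,t)=1+t^4+t^8$. Thus $C=\ff_3[e]/(e^3)$ with $\deg e=4$.

\begin{prop}
For type ${}^2\E_6$ we have $r=3$, $(d_1,d_2,d_3)=(3,5,9)$, and all $k_i=1$.
\end{prop}
\begin{proof}
We show first that $\Sigma$ contains $3$, $5$ and $9$. The $W$-invariant quadratic form $\sum\omega_i^2-\sum\omega_i\omega_j$, with the second sum taken over the edges of the Dynkin diagram, vanishes in $H$. So does its Steenrod square $\sum\omega_i\omega_j(\omega_i+\omega_j)$. The involution $\sigma$ fixes only the vertices $2$, $4$ and the edge between them. Discarding traces, we obtain in $A$
\[
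\omega_2^2+\omega_2\omega_4+\omega_4^2=0,\qquad\omega_2\omega_4(\omega_2+\omega_4)=0.
\]
So Lemma~\ref{split}a applies to $(u_1,u_2,u_3)=(\omega_2,\omega_2+\omega_4,\omega_4)$ and to the subgroup $Q$ whose Levi part has simple roots $\alpha_2,\alpha_4$. Dividing \eqref{carter} by $P(\Lambda_3,t)=(1+t)(1+t+t^2)$ we get
\[
P(A/(\omega_2,\omega_4),t)=(1+t^3)(1+t^5)(1+t^9)\,\frac{(1-t^8)(1-t^{12})}{(1-t^2)^2}.
\]
In $A$ we have $\alpha_2=\omega_4$ and $\alpha_4=\omega_2$, and the two other classes $x_O$ have degree $2$. So the ring $S_0/(\omega_2,\omega_4)$ is concentrated in even degrees. By Corollary~\ref{free} the displayed polynomial is the product of $P(C,t)$ and the Poincar\'e polynomial of this ring. A series in $t^2$ contributes no factor $1+t^s$ with $s$ odd. By \eqref{sigma} the odd members of $\Sigma$ are therefore $3,5,9$.

It remains to show that $\dim C\le8$. For this we restrict to fixed points, as is usual in Smith theory (cf.\ \cite{TV16}). Realize $\sigma$ as a pinned automorphism of the complex adjoint group of type $\E_6$. Its fixed subgroup has type $\F_4$, and the roots of an orbit $O$ restrict to one simple root $\beta_O$ of $\F_4$. Let $H'$ be the Chow ring modulo $2$ of the complete flag variety of $\F_4$. The restriction $H\to H'$ takes the same value on $h$ and $\sigma h$, so it kills traces. It thus induces a ring homomorphism $A\to H'$ sending $x_O$ to $\beta_O^{|O|}$.

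The quotient of $H'$ by the four simple roots is the ring $\Ch(\F_4)=\ff_2[e]/(e^2)$, see \cite[Table~2]{Kac85}. The orbits have sizes $1,1,2,2$, so the quotient of $H'$ by the $\beta_O^{|O|}$ has dimension at most $4\cdot2=8$. Hence the $S_0$-module $H'$ is generated by $8$ elements. Now $\dim H'=|W(\F_4)|=1152=\dim A$, and so $\dim C=\dim A/\dim S_0\le8$.
\end{proof}

{\bf Unitary groups.}

\begin{prop}
Let $G$ be of type ${}^2\A_{N-1}$, $N\ge3$. If $N=2m+1$, then the pairs $(d_i,k_i)$ are $(3,1),(5,1),\ldots,(2m+1,1)$. If $N=2m$, then they are $(1,1),(3,1),\ldots,(2m-1,1)$ and $(2,v_2(m))$.
\end{prop}
\begin{proof}
The ring $H=\Ch(\Fl_N)$ has the standard generators $u_1,\ldots,u_N$, with $\prod(1+u_i)=1$, $\alpha_i=u_i+u_{i+1}$ and $\sigma u_i=u_{N+1-i}$. Put $y_i=u_i\cdot\sigma u_i$ for $i\le m$. Modulo traces, $(1+u_i)(1+\sigma u_i)=1+y_i$. If $N$ is odd, then $u_{m+1}=\sum_{i\le m}(u_i+\sigma u_i)$ is a trace. So in both cases $\prod(1+y_i)=1$ in $A$. Lemma~\ref{split}b, applied to the stabilizer $Q$ of the subspaces of dimensions $m$ and $N-m$ in the standard flag, gives $A\simeq\Lambda_m\otimes A_Q$. Dividing \eqref{carter} by $\prod_{i=1}^m\frac{1-t^{2i}}{1-t^2}$ we find
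\[
P(A_Q,t)=\prod_{i=1}^m(1+t^{2i+1})\ \text{ for odd }N,\qquad
P(A_Q,t)=\prod_{i=1}^m(1+t^{2i-1})\ \text{ for even }N.
\]
For $i<m$ the orbit of $\alpha_i$ gives $x_O=(u_i+u_{i+1})\cdot\sigma(u_i+u_{i+1})=y_i+y_{i+1}$ in $A$.

If $N$ is odd, the remaining orbit gives $(u_m+u_{m+1})(\sigma u_m+u_{m+1})=y_m$ in $A$. Thus $C\simeq A_Q$, and $\Sigma=\{3,5,\ldots,2m+1\}$ consists of odd numbers.

If $N$ is even, the remaining orbit gives $u_m+\sigma u_m$, which is zero in $A$. By \eqref{diag} we have $C\simeq\ff_2[y]/(y^{2^k})\otimes A_Q$, where $\deg y=2$ and $k=v_2(m)$. So $\Sigma$ consists of $1,3,\ldots,2m-1$ and the $k$ numbers $2,4,\ldots,2^k$. If $k>0$, then $y$ is the only non-zero element of $C^2$, and it is not a product of elements of degree one. Hence $y$ is one of the generators in \eqref{pres}, and it accounts for all even members of $\Sigma$. The other generators therefore have $k_i=1$.
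\end{proof}

{\bf Orthogonal groups.}

\begin{prop}
Let $G$ be of type ${}^2\D_n$, $n\ge3$. The pairs $(d_i,k_i)$ are $(1,\min\{1,v_2(n-1)\})$ and the pairs $(d,[\log_2\frac{2n}d])$, where $d=2$, or $d$ is odd and $3\le d\le n$.
\end{prop}
\begin{proof}
Let $u_1,\ldots,u_n$ be the standard weights, so that $\alpha_i=u_i-u_{i+1}$ for $i<n$, $\alpha_n=u_{n-1}+u_n$, and $\sigma$ changes the sign of $u_n$. Up to a common sign, they are the Chern roots of the tautological bundle on a component $\mathbb S$ of the split maximal orthogonal Grassmannian, which has dimension $n(n-1)/2$. We use the classical description of $\CH(\mathbb S)$, see \cite[\S86]{EKM}. There are classes $f_i\in\CH^i(\mathbb S)$, $i\ge1$, which vanish for $i\ge n$, such that
\[
\prod_{i=1}^n(1+u_i)=1+2\sum_{i\ge1}f_i .
\]
Modulo $2$ we have $f_i^2=f_{2i}$, and $f_1\cdots f_{n-1}$ is the class of a point.

The integral Chow ring of $G_K/B_K$ is torsion free, so $u_n=f_1-\sigma f_1$. Hence $u_n=0$ and $\prod_{i<n}(1+u_i)=1$ in $A$. Let $Q$ be the parabolic subgroup whose Levi part has simple roots $\alpha_1,\ldots,\alpha_{n-2}$. Lemma~\ref{split}a and \eqref{carter} give
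\[
A\simeq\Lambda_{n-1}\otimes A_Q,\qquad P(A_Q,t)=\prod_{i=2}^n(1+t^i).
\]
In $A$ the classes $x_O$ are $u_i+u_{i+1}$ for $i\le n-2$, and $u_{n-1}^2$. By \eqref{diag},
\[
C\simeq\ff_2[y]/(y^2,\,y^{2^{v_2(n-1)}})\otimes A_Q,\qquad\deg y=1.
\]

It remains to determine the ring $A_Q$. For $i\ge2$ put $z_i=f_i-u_nf_{i-1}$. Then $2z_i$ is the component of degree $i$ of $(1-u_n^2)\prod_{j<n}(1+u_j)$, so $z_i$ is $\sigma$-invariant. It defines an element of $A_Q$, which is zero for $i>n$. In $H$ we have
\[
z_i^2=f_{2i}+u_n^2f_{2i-2}=z_{2i}+u_nz_{2i-1},
\]
so $z_i^2=z_{2i}$ in $A$. Monomials in the $f_i$ of degree greater than $\dim\mathbb S$ vanish, so
\[
z_2\cdots z_n=u_n^{n-1}f_1\cdots f_{n-1}\quad\text{in }H.
\]
This is the class of a point of $G_K/Q_K$, which is a $\mathbb P^{n-1}$-bundle over $\mathbb S$ with hyperplane class $\pm u_n$. Being a fixed Schubert class, it is non-zero in $A$.

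Let $d$ run over $2$ and the odd numbers from $3$ to $n$, and put $k(d)=[\log_2\frac{2n}d]$. Each integer from $2$ to $n$ is uniquely of the form $2^ld$ with $0\le l<k(d)$, and $2^{k(d)}d>n$. We obtain a homomorphism
\[
\bigotimes_d\ff_2[\zeta_d]/(\zeta_d^{2^{k(d)}})\to A_Q,\qquad\zeta_d\mapsto z_d.
\]
It sends the top monomial, which lies in every non-zero ideal, to $z_2\cdots z_n\ne0$. So it is injective. Both sides have dimension $2^{n-1}$, so it is an isomorphism.
\end{proof}

{\bf Products and Weil restrictions.}

An arbitrary $G$ as in Section~\ref{secqs} is a product of groups $R_{L/F}(G')$, where $F\subset L\subset K$ and $G'$ is absolutely simple, adjoint and quasi-split over $L$. Since $\Gamma'=\operatorname{Gal}(K/L)$ is a $p$-group, $G'$ is either split or of a type treated above for the same prime $p$. By Corollary~\ref{kun} the ring $C$ of a product is the tensor product of the rings of the factors.

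So let $G=R_{L/F}(G')$ and $m=[L:F]$. Let $H'$, $A'$, $C'$ be the rings attached to $G'$ and $\Gamma'$. For split $G'$ this means $A'=H'$ and $C'=\Ch(G')$, the quotient of $H'$ by the simple roots. A choice of representatives of $\Gamma/\Gamma'$ identifies $H$ with $H'^{\otimes m}$. The $\Gamma$-fixed Schubert classes are then the $Z_w^{\otimes m}$ with $w$ fixed by $\Gamma'$, and the $x_O$ are the classes $x_{O'}^{\otimes m}$, where $O'$ is a $\Gamma'$-orbit of simple roots of $G'$.

If $a=\sum a_wZ_w\in H'$ is $\Gamma'$-invariant, then $a^{\otimes m}$ is $\Gamma$-invariant. Its coefficient at $Z_w^{\otimes m}$ is $a_w^m=a_w$, because $m$ is a power of $p$. By Lemma~\ref{fixed} the linear bijection $A'\to A$, $Z_w\mapsto Z_w^{\otimes m}$, is therefore induced by $a\mapsto a^{\otimes m}$. So it is multiplicative and sends $x_{O'}$ to $x_O$. Hence $C$ is the ring $C'$ with all degrees multiplied by $m$.

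Table~\ref{tab} collects the results, numbered as in \cite{GZ}. The parameters of a product are obtained by concatenation. A generator with $k_i=0$ is zero and contributes the factor $1$ to \eqref{main}. For ${}^2\A_{2n+1}$ the generator of degree $2$ is listed before that of degree $1$. This does not affect the order on the basis monomials, since the latter generator has square zero.

\begin{table}[ht]
\caption{Parameters of the ring $C$. For split $G'$ the last row refers to the parameters of $\Ch(G')$, listed in \cite[Table~2]{Kac85}.}\label{tab}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l|l}
Adjoint group & $p$ & $r$ & $d_i$ & $k_i$\\
\hline
${}^2\A_{2n}$ & $2$ & $n$ & $2i+1$ & $1$\\
${}^2\A_{2n+1}$ & $2$ & $n+2$ & $2$ for $i=1$ & $v_2(n+1)$\\
 & & & $2i-3$ for $i\ge2$ & $1$\\
${}^2\D_n$ & $2$ & $[\frac{n+1}2]+1$ & $1$ for $i=1$ & $1$ for odd $n$, $0$ for even $n$\\
 & & & $2$ for $i=2$ & $[\log_2n]$\\
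 & & & $2i-3$ for $i\ge3$ & $[\log_2\frac{2n}{2i-3}]$\\
${}^3\D_4$ & $3$ & $1$ & $4$ & $1$\\
${}^2\E_6$ & $2$ & $3$ & $3,5,9$ & $1,1,1$\\
$R_{L/F}(G')$ & $p$ & $r(G')$ & $[L:F]\,d_i(G')$ & $k_i(G')$
\end{tabular}
\end{table}

As in \cite{GZ}, the parameters and the $J$-invariant of a torsor under a quasi-split semisimple group are those of the induced torsor under the adjoint group.

\begin{thm}[Geldhauser--Zhykhovich]\label{thm}
Let $E$ be a torsor under a quasi-split semisimple group $G_0$ over an arbitrary field $F$, and let $B_0\subset G_0$ be a Borel subgroup. Suppose that the minimal extension $K/F$ over which $G_0$ is of inner type has degree $p^n$, where $p$ is prime and $n\ge1$.

Then $M_K(E/B_0)$ is a direct sum of Tate twists of one indecomposable motive $R_p(E)$. The normed Poincar\'e polynomial of $R_p(E)$ is
\[
\prod_{i=1}^r\frac{t^{d_ip^{j_i}}-1}{t^{d_i}-1},
\]
with $r$ and $d_i$ as in Table~\ref{tab} and with $(j_1,\ldots,j_r)$ the $J$-invariant of $E$.
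\end{thm}
\begin{proof}
The extension $K/F$ is Galois and splits $G_0$. Passing to the adjoint group and the induced torsor does not change $E/B_0$. The decomposition is then Corollary~\ref{decomp} with $\eps=1$. The formula follows from that corollary and Proposition~\ref{lead}, and its parameters were computed in this section.
\end{proof}

\begin{rem}
Let $Q\supset B_0$ be a parabolic subgroup such that $Y=E/Q$ is generically quasi-split, that is, the twist of $G_0$ by $E$ is quasi-split over $F(Y)$. Then $M_K(Y)$ is also a sum of Tate twists of $R_p(E)$. Indeed, a parabolic subgroup of a quasi-split group contains a Borel subgroup over the same field, so $f\colon E/B_0\to Y$ has a rational section. The class $s$ of its closure satisfies $f_*(s)=1$. By the projection formula the correspondences inducing $f^*$ and $a\mapsto f_*(sa)$ make $M_K(Y)$ a summand of $M_K(E/B_0)$, and Corollary~\ref{decomp} applies.
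\end{rem}

\end{document}
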